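# Monotone threshold dynamics for every smooth anisotropy and every order of accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension three and higher, threshold dynamics with a nonnegative kernel can approximate anisotropic mean curvature flow only if the Wulff shape is a zonoid. We show that this barrier disappears when finitely many nonnegative kernels are used in rotation. In every dimension, for every smooth, even, elliptic surface tension, every smooth, even, positive mobility and every $p\ge1$, there is such a cycle of ordinary thresholding steps. It is unconditionally monotone, converges to the viscosity solution for all time, and has error $O(h^p)$ while the flow is smooth.

## 1. Introduction

Let $d\ge2$ and let $\mathbb S$ be the unit sphere of $\mathbb R^d$. A *law* is a smooth field of symmetric matrices $A$ on $\mathbb S$ such that $A(-n)=A(n)$, $A(n)n=0$, and $A(n)$ is positive definite on $n^\perp$. It defines the geometric flow with level set equation
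$$u_t=A(Du/|Du|):D^2u. \tag{1}$$
Anisotropic mean curvature flow is the case $A=\mu D^2\sigma$. Here the mobility $\mu$ is smooth, even and positive. The surface tension $\sigma$ is a norm, smooth away from $0$, with $D^2\sigma(n)>0$ on $n^\perp$.

The thresholding step of Merriman, Bence and Osher [MBO], with kernel $K$ and time step $h$, is
$$T_{K,h}E=\Big\{x:\int K(y)\,\mathbf 1_E(x+\sqrt h\,y)\,dy\ge\tfrac12\int K\Big\}.$$
If $K\ge0$ it is *monotone*: it preserves inclusions. We study the inverse problem: which flows (1) can be computed by monotone thresholding steps?

### Previous results

Ishii, Pires and Souganidis [IPS] proved convergence for general nonnegative kernels and computed the resulting law. Ruuth and Merriman [RM] treated the inverse problem in the plane. Bonnetier, Bretin and Chambolle [BBC] studied it in higher dimensions. They obtained consistency with a sign-changing kernel and left convergence open.

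Elsey and Esedoḡlu [EE] found a barrier: a nonnegative kernel exists only if the Wulff shape of $\sigma$ is a zonoid. For $d\ge3$ this excludes an open dense set of symmetric convex bodies, for instance all those near an octahedron. Esedoḡlu, Jacobs and Zhang [EJZ] found a further restriction on $\mu$ and characterized the attainable pairs in three dimensions. Later convergence results, such as [FL], concern flows for which a nonnegative kernel exists. General anisotropies can be reached by solving a nonlinear PDE at each step in place of the convolution [CN].

As for accuracy, K. Ishii [I] proved that the original scheme converges at first order. Second order consistent variants, not known to be monotone, appear in [ZEG]. Esedoḡlu and Guo [EG] found a *positive* kernel that is second order consistent with isotropic curvature flow in the plane. They also showed that their construction fails for $d\ge3$. I know of no earlier monotone thresholding scheme of order above one for $d\ge3$, or above two for $d=2$.

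### The result

Call $K\in C_c^\infty(\mathbb R^d)$ *balanced* if every hyperplane through $0$ bisects its mass. Even kernels are balanced. Call $K$ *admissible* if it is balanced, $K\ge0$ and $K(0)>0$.

**Theorem.** Let $d\ge2$, let $A$ be a law, and let $p\ge1$ be an integer. There are admissible kernels $K_1,\dots,K_N$, depending only on $A$ and $p$, such that
$$T_h=T_{K_N,h}\circ\cdots\circ T_{K_1,h}$$
has the following properties.

1. $T_h$ is monotone for every $h>0$.
2. Define $S_h$ on functions by $\{S_hu\ge\lambda\}=T_h\{u\ge\lambda\}$. For bounded uniformly continuous $u_0$, the functions $S_h^{\lfloor t/h\rfloor}u_0$ converge locally uniformly on $\mathbb R^d\times[0,\infty)$ to the viscosity solution of (1) with initial value $u_0$.
3. Let $E(t)$, $0\le t\le t_*$, be a smooth flow of compact domains under the law $A$. There is $C$ such that, for small $h$ and $mh\le t_*$, the symmetric difference of $T_h^mE(0)$ and $E(mh)$ lies within distance $Ch^p$ of $\partial E(mh)$.

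For $p=1$ the kernels can be taken even. Conversely, every cycle of admissible kernels satisfies statement 2 for some law.

So the limits of admissible cycles are exactly the flows (1). Already for $p=1$, the restrictions of [EE] and [EJZ] are both removed. Taking $A=I-n\otimes n$ gives monotone schemes of every order for mean curvature flow in every dimension.

This is an existence theorem for schemes that are discrete in time only. I do not bound $N$ or $C$, and I make no claim about efficiency.

### Method

The key idea comes from [EG]. The expansion of a thresholding step depends on finitely many moments of the kernel, of both positive and negative order. These can be tuned to meet order conditions without giving up positivity.

Here the moments become functions of the normal direction. Those of positive order control the linear terms of the expansion, and those of negative order control the nonlinear terms. We show that the expansions of cycles form a semigroup with nonempty interior (§4). We then localize in the normal direction (§5) to prove that this semigroup contains the exact flow (§6).

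Prescribing surface tension and mobility by separate moments is due to [EJZ]. The algebraic solution of an underdetermined linear PDE in §4 adapts Nash's device [N]. The tangent cone of a semigroup is a standard tool [HHL]. Section 7 follows [BS] and [BG].

## 2. Symbols

Put $q=2p+1$ and $\varepsilon=\sqrt h$. Near a point $x$ with unit normal $n$, a smooth hypersurface has the form $\{x+y+g(y)n:y\in n^\perp\}$ with $g(0)=0$ and $Dg(0)=0$. We call $g$ its *height function* at $x$. Set $g_\varepsilon(y)=g(\varepsilon y)/\varepsilon$. This is smooth in $\varepsilon$, and $g_0=0$.

Let $J_n$ be the space of polynomials on $n^\perp$ whose terms have degrees $2,\dots,q$. Give the coordinates $D^kg(0)$ on $J_n$ the *weight* $k-1$. Let $\mathcal P_n$ be the algebra of polynomials on $J_n$ without constant term, modulo terms of weight at least $q$. The *degree* of a monomial in $\mathcal P_n$ is its number of factors. It lies between $1$ and $q-1$.

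A *symbol* is a smooth family $P(n,\cdot)\in\mathcal P_n$ with $P(-n,-g)=-P(n,g)$. The symbols form a Fréchet space $\mathcal G$ in the $C^\infty$ topology. Write $P_k$ for the part of weight $k-1$, and $P^{(j)}$ for the part of degree $j$.

A symbol acts on hypersurfaces by moving each point along its normal by
$$\varepsilon P(n,g_\varepsilon)=\sum_{k=2}^q\varepsilon^kP_k(n,g).$$
A family of operations, smooth in $\varepsilon$, *has symbol $P$* if it agrees with this action up to $O(\varepsilon^{q+1})$. The symbol is unique.

**Lemma 1.** Composition of actions makes $(\mathcal G,\circ)$ a topological group with identity $0$. There is a homeomorphism $\exp:\mathcal G\to\mathcal G$ with
$$\exp(sY)\circ\exp(tY)=\exp((s+t)Y),\qquad \exp(tY)=tY+O(t^2).$$
If a family of symbols satisfies $P(\rho)/\rho\to Y$ as $\rho\downarrow0$, then for $t>0$
$$P(t/m)^{\circ m}\to\exp(tY)\quad\text{as }m\to\infty. \tag{2}$$
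The exact flow (1) over time $\varepsilon^2$ has symbol $\exp X$, where $X(n,g)=A(n):D^2g(0)$.

*Proof.* In a graph chart, a symbol takes a smooth function to a function that is smooth in $(x,\varepsilon)$. Its Taylor coefficients in $\varepsilon$ are smooth functions of finite jets of the input.

Apply $Q$ and then $P$, and expand the height above the original point. The coefficient of $\varepsilon^k$ is a smooth function of $n$ and a finite jet of $g$. The construction commutes with rescaling space and $\varepsilon$ by the same factor. Hence this coefficient is homogeneous of weight $k-1$, and so it is a polynomial. The construction also does not depend on the sign of $n$. This defines the symbol $P\circ Q$, and the operation is associative.

Each displacement is $O(\varepsilon^2)$, so Taylor's formula gives
$$(P\circ Q)_k=P_k+Q_k+R_k. \tag{3}$$
Here $R_k$ is a polynomial, without constant or linear terms, in the coefficients of $P_l,Q_l$ $(l<k)$ and finitely many of their $n$-derivatives. So the product is continuous. Inverses are found recursively from (3), and they are continuous too.

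Now consider the evolution with normal velocity $\varepsilon Y(n,g_\varepsilon)$. In a graph chart it determines each $\partial_t^mu=O(\varepsilon^{2m})$ as a differential expression in $u$. It therefore has a unique formal power series solution in $t$, which is a polynomial modulo $\varepsilon^{q+1}$. By the same scaling argument, this solution defines a symbol $\exp(tY)$. Uniqueness gives the one-parameter group property. For $Y=X$ it is the Taylor expansion of the exact flow.

Finally, $(\exp Y)_k-Y_k$ has the same form as $R_k$. So $\exp$ has an inverse $\log$ of this form as well. Then $m\log P(t/m)\to tY$, which gives (2). ∎

Fix $n$. With its coefficients frozen at $n$, the expression $\sum_k\varepsilon^kP_k^{(j)}(n,\cdot)$ is a translation invariant differential operator on functions on $n^\perp$, homogeneous of degree $j$. We denote it by $P^{(j)}$ as well. Put
$$L_P=1+P^{(1)}=1+\sum_{k=2}^q\frac{\varepsilon^k}{k!}\,m_k(n)\cdot D^k,\qquad
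\log L_P=\sum_{k=2}^q\frac{\varepsilon^k}{k!}\,\kappa_k(n)\cdot D^k,$$
always modulo $\varepsilon^{q+1}$. The tensors $m_k,\kappa_k\in\operatorname{Sym}^k(n^\perp)$ are even in $n$. They are related as the moments and cumulants of a centered probability measure.

Let $\mathcal V$ be the Fréchet space of smooth even tensor fields $(\kappa_2,\dots,\kappa_q)$, and let $\kappa:\mathcal G\to\mathcal V$ be the map just defined.

**Lemma 2.**

(a) $\kappa$ is a continuous open homomorphism onto $(\mathcal V,+)$. Its kernel is $\mathcal N=\{P:P^{(1)}=0\}$, and $\exp\mathcal N=\mathcal N$. Moreover $\kappa(\exp tX)=ta$, where $a=(2A,0,\dots,0)$.

(b) Suppose $P'-P$ has only terms of degree at least $j\ge2$. Then so does $R\circ P'\circ Q-R\circ P\circ Q$. Its part of degree $j$ at $n$ is the operator
$$f\mapsto L_R\big[(P'-P)^{(j)}(L_Qf)\big].$$

*Proof.* Consider the graph of $\eta f$ over $n^\perp$, with $\eta$ small. Its normals are $n+O(\eta)$. For $k\ge2$, the $k$-th derivatives of its height functions are $\eta D^kf+O(\eta^2)$. So $P$ maps $\eta f$ to $\eta L_Pf+O(\eta^2)$, and $L_{P\circ Q}=L_PL_Q$.

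Thus $\kappa$ is a homomorphism. It is the linear projection $P\mapsto(m_k)$ followed by a triangular polynomial homeomorphism, so it is open and onto. The map $t\mapsto\kappa(\exp tY)$ is continuous and additive. Differentiating at $t=0$ gives $\log L_{\exp Y}=Y^{(1)}$. This proves (a).

For (b), $Q$ maps $\eta f$ to $\eta L_Qf+O(\eta^2)$. The images of this function under $P'$ and $P$ are both $O(\eta)$, and they differ by $\eta^j(P'-P)^{(j)}(L_Qf)+O(\eta^{j+1})$. Up to $O(\eta^{j+1})$, the symbol $R$ acts on this difference by $L_R$. ∎

## 3. Thresholding steps and their moments

For $K\in C_c^\infty$ write $K_\rho(x)=\rho^{-d}K(x/\rho)$ and $\check K(x)=K(-x)$. Define
$$\mathcal RK(n,s)=\int_{n^\perp}K(y+sn)\,dy,\qquad
F_K(n,g,z)=\int_{n^\perp}\int_0^{g(y)-z}K(y+sn)\,ds\,dy .$$

Let $K$ be admissible, let $E$ have smooth boundary, and let $x\in\partial E$ have outer normal $n$ and height function $g$. Since $K$ is balanced, for bounded $z$ and small $\varepsilon$,
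$$x+\varepsilon zn\in T_{K,h}E\iff F_K(n,g_\varepsilon,z)\ge0 .$$
The function $F_K$ is nonincreasing in $z$, with $F_K(n,0,0)=0$ and $\partial_zF_K(n,0,0)=-\mathcal RK(n,0)<0$. Points farther than a fixed multiple of $\varepsilon$ from $\partial E$ are unaffected by the step.

By the implicit function theorem, $\partial T_{K,h}E$ is a normal graph over $\partial E$. It depends smoothly on $\varepsilon$, including at $\varepsilon=0$, and on any parameters on which $E$ depends smoothly. The step has a symbol $P[K]$. It is the Taylor expansion at $g=0$ of the solution $z(n,g)$ of $F_K=0$.

Let $\mathcal S\subset\mathcal G$ be the semigroup generated by the symbols of admissible kernels. It is invariant under rotations. Our main task is to show that $\exp X\in\mathcal S$.

Define distributions on $\mathbb R$ by
$$\delta_k=\delta^{(-k)}\quad(k\le0),\qquad \delta_k(s)=\frac{s^{k-1}\operatorname{sgn}s}{2\,(k-1)!}\quad(k\ge1),$$
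so that $\delta_k'=\delta_{k-1}$. Set
$$\theta_k[K](\xi)=\int\delta_k(x\cdot\xi)K(x)\,dx\qquad(\xi\ne0).$$
For a unit vector $n$ this equals $\langle\delta_k,\mathcal RK(n,\cdot)\rangle$. The function $\theta_k$ is smooth, positively homogeneous of degree $k-1$, and of parity $(-1)^k$. Also
$$\theta_k[K_\rho]=\rho^{k-1}\theta_k[K],\qquad\theta_k[\check K]=(-1)^k\theta_k[K].$$
A kernel is balanced exactly when $\theta_1=0$. For sums of Gaussians and even $k$, the moment $\theta_k$ is a constant multiple of the number $\theta(k-1)$ of [EG].

**Lemma 3.** Let $K$ be admissible.

(a) $P[K]$ is a continuous function of the moments $\theta_k$, $|k|\le q$.

(b) Its linear part is given by $m_k=D^k\theta_k/\theta_0$. Thus $\kappa(P[K])(n)$ lists the cumulants of the centered probability density $K|_{n^\perp}/\theta_0(n)$.

(c) Let $2\le j\le q-1$. Add a function $c$ to $\theta_{1-j}$ and keep the other $\theta_k$, $|k|\le q$, fixed. Then $P[K]$ changes by
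$$-\frac{c}{j!\,\theta_0}\big(P[K]^{(1)}\big)^j+\text{terms of degree greater than }j .$$

*Proof.* Give $z$ weight and degree one. The Taylor series of $F_K$ is
$$\sum_{i\ge1}\frac1{i!}\int_{n^\perp}(g(y)-z)^i\,\partial_n^{i-1}K(y)\,dy .$$
For a multi-index $\alpha$ tangent to $n^\perp$, differentiating the definition of the moments gives
$$\int_{n^\perp}y^\alpha\,\partial_n^{i-1}K\,dy=(-1)^{i-1}\partial^\alpha\theta_{|\alpha|-i+1}(n).$$
A term of weight below $q$ has $i\le q-1$ and $|\alpha|-i\le q-1$. So it involves only moments $\theta_k$ with $|k|\le q$. Solving $F_K=0$ recursively requires division only by $\theta_0$. This proves (a).

The terms with $i=1$ give (b). The density is centered because its mean is $D\theta_1/\theta_0=0$.

The moment $\theta_{1-j}$ occurs only when $i=|\alpha|+j$. Its only occurrence in degree at most $j$ is therefore the term $-\theta_{1-j}z^j/j!$. This proves (c). ∎

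The next lemma shows that the moments can be adjusted independently.

**Lemma 4.** Let $|k|\le q$. There is a continuous linear map $B_k$, from smooth functions on $\mathbb S$ of parity $(-1)^k$ to smooth functions supported in the closed unit ball, such that
$$\theta_k[B_kc]=c,\qquad \theta_l[B_kc]=0\quad(l\ne k,\ |l|\le q).$$

*Proof.* Away from $0$, the Fourier transform of $\delta_l$ is $(i\tau)^{-l}$. These functions are linearly independent. So there is a Schwartz function $\varphi$ with $\hat\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$ such that $\langle\delta_l,\varphi\rangle$ equals $1$ for $l=k$ and $0$ for the other $|l|\le q$. Taking the real part and symmetrizing, we may assume that $\varphi$ is real with parity $(-1)^k$.

Define a real Schwartz function $W$ on $\mathbb R^d$ by $\hat W(\tau n)=c(n)\hat\varphi(\tau)$. By the Fourier slice theorem, $\mathcal RW(n,s)=c(n)\varphi(s)$. So $W$ has the required moments.

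It remains to shrink the support. Let $\chi$ be a cutoff supported in the unit ball and equal to $1$ near $0$, and let $U=(1-\chi)W$. Since $U$ vanishes near $0$, polar coordinates show that $\theta_l[U]$ depends only on
$$U_l(\omega)=\int_0^\infty U(r\omega)\,r^{d+l-2}\,dr,\qquad\omega\in\mathbb S .$$
Choose $\psi_l\in C_c^\infty(0,1)$, $|l|\le q$, biorthogonal to the functions $r^{d+l-2}$. Then
$$B_kc(r\omega)=(\chi W)(r\omega)+\sum_{|l|\le q}\psi_l(r)U_l(\omega)$$
has the same moments $\theta_l$, $|l|\le q$, as $W$. Each step is linear and continuous in $c$. ∎

If $K$ is admissible and positive on the closed unit ball, then so is $K+B_kc$, provided $k\ne1$ and $c$ is small.

## 4. The semigroup has an interior point

**Proposition 5.** $\mathcal S$ has nonempty interior in $\mathcal G$.

*Proof.* **Step 1: a base cycle.** We first choose admissible kernels $K_1,\dots,K_N$, positive on the closed unit ball, such that at every $n\in\mathbb S$:

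- (i) the $q$-jets of the functions $\mu_i=1/\theta_0[K_i]$ on $\mathbb S$ span all $q$-jets at $n$;
- (ii) for $2\le j\le q-1$, the powers $(P[K_i]^{(1)})^j$ span the degree $j$ part of $\mathcal P_n$.

Fix $n$ and one admissible kernel that is positive on the closed unit ball. Under small perturbations $B_0c$, the $q$-jet of $1/\theta_0$ at $n$ fills an open set. Under small perturbations $\sum_{k=2}^qB_kc_k$, the linear form $P^{(1)}(n,\cdot)$ fills an open subset of $J_n^*$. This follows from Lemma 3(b), since $D^kc_k(n)$ can be any tangential tensor. The $j$-th powers of an open set of linear forms span all homogeneous polynomials of degree $j$.

So finitely many kernels give (i) and (ii) at $n$, and hence near $n$. Compactness of $\mathbb S$ gives the required list.

Put $Q_i=P[K_i]$ and $L_i=L_{Q_i}$. Define $Z_{ij}(n)\in\mathcal P_n$, of degree $j$, as the operator
$$Z_{ij}:\ f\mapsto L_N\cdots L_{i+1}\Big[\big(Q_i^{(1)}\big)^j\big(L_{i-1}\cdots L_1f\big)\Big],$$
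where the $j$-th power is taken in the algebra $\mathcal P_n$.

Now replace each $K_i$ by $K_i+(K_i)_\rho$. This multiplies $\theta_k$ by $1+\rho^{k-1}$. So (i) persists, and $Q_i^{(1)}$ becomes $\rho Q_i^{(1)}+O(\rho^2)$. As $\rho\to0$, each $L_i$ tends to $1$, and $\rho^{-j}Z_{ij}$ tends uniformly to the corresponding power in (ii). We fix $\rho$ so small that

- (iii) for every $n$ and $2\le j\le q-1$, the elements $Z_{1j},\dots,Z_{Nj}$ span the degree $j$ part of $\mathcal P_n$.

Let $Q=Q_N\circ\cdots\circ Q_1$ be the symbol of this base cycle. Given a symbol $P$ near $Q$, we perturb the kernels in finitely many stages until the cycle has symbol $P$.

**Step 2: matching the linear terms.** For $k=2,\dots,q$ in turn, add $B_kc_i$ to $K_i$. Extend $c_i$ to $\mathbb R^d\setminus\{0\}$ with homogeneity $k-1$, and $\mu_i$ with homogeneity $0$. By Lemmas 2(a) and 3(b), this leaves the $\mu_i$ and the cumulants $\kappa_l$, $l<k$, of the cycle unchanged. It adds $\sum_i\mu_iD^kc_i$ to $\kappa_k$. So we must solve
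$$\sum_i\mu_iD^kc_i=G, \tag{4}$$
where $G(n)\in\operatorname{Sym}^k(n^\perp)$ is the current defect. The field $G$ is even, and we extend it with homogeneity $-1$.

For each $n\in\mathbb S$ consider the linear algebraic system
$$\sum_ic_i(n)D^l\mu_i(n)=0\quad(0\le l<k),\qquad \sum_ic_i(n)D^k\mu_i(n)=(-1)^kG(n). \tag{5}$$
It asks for a linear combination of the $0$-homogeneous functions $\mu_i$ that vanishes to order $k$ at $n$, with a prescribed tangential leading term. By (i) it is solvable, and its rank does not depend on $n$. So its solution of least norm is smooth in $n$, and linear and continuous in $G$. This solution has parity $(-1)^k$, because $D^l\mu_i$ has parity $(-1)^l$.

By homogeneity, (5) holds on all of $\mathbb R^d\setminus\{0\}$. For any directional derivative $\partial$, Leibniz's rule gives
$$\mu\,\partial^kc=\sum_{l=0}^k(-1)^l\binom kl\partial^{k-l}\big(c\,\partial^l\mu\big).$$
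Summing over $i$ and using (5) yields (4).

**Step 3: matching the nonlinear terms.** For $j=2,\dots,q-1$ in turn, add $B_{1-j}c_i$ to $K_i$. Apply Lemmas 3(c) and 2(b) to one factor at a time. The terms of degree below $j$ in the symbol of the cycle do not change, and the degree $j$ part changes by
$$-\frac1{j!}\sum_ic_i\,\mu_i\,Z_{ij}.$$
Here the $Z_{ij}$ are formed from the linear parts obtained in Step 2. They still satisfy (iii) if $P$ is near $Q$.

At each $n$, take the vector $(c_i(n))$ of least norm that cancels the degree $j$ defect. As polynomials on $J_n=J_{-n}$, the $Z_{ij}$ are even in $n$ and the defect has parity $(-1)^{j-1}$. So $c_i$ has the parity required by Lemma 4.

Every correction in Steps 2 and 3 depends continuously on $P$ and vanishes when $P=Q$. For $P$ in a neighborhood of $Q$, the kernels therefore remain admissible, and $P\in\mathcal S$. ∎

## 5. Localization in the normal direction

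A *cap* is a set $U=\{n\in\mathbb S:|n\cdot n_0|\ge b\}$ with $n_0\in\mathbb S$ and $0<b<1$. Given a cap, choose an even function $\Gamma\in C_c^\infty$, $\Gamma\ge0$, that is positive exactly on
$$\big\{1<|x|<2,\ \ |x\cdot n_0|>\sqrt{1-b^2}\,|x|\big\}.$$
The maximum of $|\omega\cdot n_0|$ over unit vectors $\omega\perp n$ is $\sqrt{1-(n\cdot n_0)^2}$. Hence
$$\gamma:=\theta_0[\Gamma]\ \text{ is zero on }U\text{ and positive on }\mathbb S\setminus U. \tag{6}$$
We will add large multiples of rescalings of $\Gamma$ to a kernel. This slows the interface almost to rest wherever its normal is outside $U$.

Let $\mathcal C$ be a closed, convex, rotation invariant cone in $\mathcal G$ or in $\mathcal V$. Call a field $v$ *localizable in $\mathcal C$* if, for every cap $U$, some sequence in $\mathcal C$ is bounded in the supremum norm and converges pointwise to $\mathbf 1_Uv$.

**Lemma 6.** Let $u$ belong to the ambient space $\mathcal G$ or $\mathcal V$. Suppose that for each $n$, the value $u(n)$ lies in the closed convex cone generated by the values $v(n)$ of localizable fields. Then $u\in\mathcal C$.

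*Proof.* By the Hahn–Banach theorem, it suffices to prove $\ell(u)\ge0$ for every continuous linear functional $\ell$ that is nonnegative on $\mathcal C$.

Average the rotations of $\ell$ against a smooth nonnegative approximate identity on $SO(d)$. The averages are nonnegative on $\mathcal C$ and converge weakly to $\ell$. Since $SO(d)$ acts transitively on $\mathbb S$, they have smooth densities. So we may assume that $\ell(v)=\int_{\mathbb S}\langle\ell(n),v(n)\rangle\,dn$, with an integrand that is smooth and even.

If $v$ is localizable, dominated convergence gives $\int_U\langle\ell,v\rangle\ge0$ for every cap $U$. Shrinking the cap gives $\langle\ell(n),v(n)\rangle\ge0$ for every $n$. Hence $\langle\ell(n),u(n)\rangle\ge0$ everywhere. ∎

**Proposition 7.** The closure $\overline{\mathcal S}$ contains $\mathcal N$.

*Proof.* Let
$$\mathcal W=\{Y\in\mathcal G:\exp(tY)\in\overline{\mathcal S}\text{ for all }t>0\}.$$
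This is a closed, rotation invariant cone. By (2), it contains every limit of $P(\rho)/\rho$ with $P(\rho)\in\overline{\mathcal S}$. Taking $P(\rho)=\exp(\rho Y)\circ\exp(\rho Y')$ and using (3) shows that it is convex. Since $\exp\mathcal N=\mathcal N$, it suffices to prove $\mathcal N\subset\mathcal W$.

**Small steps.** Let $K,M\in C_c^\infty$ be nonnegative, with $M(0)>0$. Let $H_K\in\mathcal G$ be the Taylor expansion of $F_K(n,g,0)$, and put
$$\Psi_M(n,w)=\int_{-w}^0\mathcal RM(n,s)\,ds .$$
Assume first that $K$ and $M$ are balanced, so that $K+M_\rho$ is admissible. With $z=\rho w$, the equation $F_{K+M_\rho}=0$ becomes
$$F_K(n,g,\rho w)+F_M(n,g_\rho,w)=0 .$$
This equation is smooth up to $\rho=0$, where it reads $F_K(n,g,0)=\Psi_M(n,w)$. We have $\partial_w\Psi_M(n,0)=\theta_0[M]>0$. So the implicit function theorem gives
$$P[K+M_\rho]/\rho\to\Psi_M^{-1}(H_K)\quad\text{in }\mathcal G,$$
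where $\Psi_M^{-1}$ is the inverse power series in $w$. Thus $\Psi_M^{-1}(H_K)\in\mathcal W$.

**Localizing them.** Now let $K$ and $M$ be not necessarily balanced. Fix a cap and $t\ge0$. The kernels
$$K'=K+\check K_r,\qquad M'=M+\check M_R+tR\,\Gamma_R$$
are balanced. As $r\to0$,
$$H_{K'}(n,g)=H_K(n,g)+H_{\check K}(n,g_r)\to H_K(n,g).$$
As $R\to\infty$,
$$\mathcal RM'(n,s)=\mathcal RM(n,s)+R^{-1}\mathcal RM(n,-s/R)+t\,\mathcal R\Gamma(n,s/R)\to\mathcal RM(n,s)+t\gamma(n),$$
with all derivatives, locally uniformly in $s$. Since $\mathcal W$ is closed,
$$Y_t:=\big(\Psi_M+t\gamma w\big)^{-1}(H_K)\in\mathcal W .$$

Each coefficient of this inverse series is a polynomial in $(\theta_0[M]+t\gamma)^{-1}$ and the higher Taylor coefficients of $\Psi_M$. Each is divisible by $(\theta_0[M]+t\gamma)^{-1}$. By (6), the fields $Y_t$ are therefore bounded and converge pointwise to $\mathbf 1_UY_0$ as $t\to\infty$. So $Y_0=\Psi_M^{-1}(H_K)$ is localizable in $\mathcal W$.

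**Their values at one normal.** Fix $n$, and let $\mathcal D\subset\mathcal P_n$ be the closed convex cone generated by the values at $n$ of these fields. Take $M(y+sn)=\beta(y)\zeta(s)$ with nonnegative bump functions $\beta,\zeta$. Any finite jet of $\zeta$ at $0$ with $\zeta(0)>0$ can occur. So $\Psi_M^{-1}(n,\cdot)$ can have any finite jet with value zero and positive slope.

In particular $\eta H_K\pm H_K^j\in\mathcal D$ for all $\eta>0$, $j\ge2$ and $K\ge0$. Letting $\eta\to0$, we see that $\mathcal D$ contains the linear span of the powers $H_K^j$, $j\ge2$.

The map $K\mapsto H_K$ is linear, and every test function is a difference of nonnegative ones. By polarization, this span contains all products $H_{K_1}\cdots H_{K_j}$ with $j\ge2$ and arbitrary $K_i\in C_c^\infty$. The linear part $g\mapsto\int_{n^\perp}gK$ of $H_K$ is an arbitrary linear form on $J_n$. By downward induction on the degree, the span contains every monomial of degree at least two.

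Lemma 6 now gives $\mathcal N\subset\mathcal W$. ∎

**Proposition 8.** Let $\mathcal C\subset\mathcal V$ be the closed convex cone generated by $\kappa(\mathcal S)$. Then $\mathcal C$ contains every $v\in\mathcal V$ whose components of odd order vanish and which is close enough to $a=(2A,0,\dots,0)$ in the supremum norm.

*Proof.* Let $K$ be admissible and fix a cap. The kernel $K+t\rho\,\Gamma_\rho$ is admissible, with moments $\theta_k[K]+t\rho^k\theta_k[\Gamma]$. As $\rho\to0$, its tensors $m_k$ converge in $C^\infty$ to
$$\frac{D^k\theta_k[K]}{\theta_0[K]+t\gamma},\qquad 2\le k\le q .$$
So the corresponding cumulant fields lie in $\mathcal C$. As $t\to\infty$, they stay bounded and converge pointwise to $\mathbf 1_U\,\kappa(P[K])$. Hence $\kappa(P[K])$ is localizable in $\mathcal C$.

Fix $n$. The Gaussian density $\Phi_n$ on $n^\perp$ with covariance $2A(n)$ has cumulants $a(n)$. The moments corresponding to $v(n)$ are close to those of $\Phi_n$, and the odd ones vanish.

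Fix a nonzero radial bump function $\beta\ge0$. Consider the map that takes an even polynomial $\pi$ on $n^\perp$ of degree at most $q$ to the even moments of $\beta\pi$ of orders $0,\dots,q-1$. It is invertible, because its matrix is a Gram matrix. So for a small $\pi$, the function $\Phi_n+\beta\pi$ has mass one and cumulants $v(n)$. This function is positive if $v$ is close enough to $a$. The required closeness is uniform in $n$, by compactness.

Cut this density off at a large radius, and multiply it by an even bump function in the direction $n$. This gives even admissible kernels $K$ with $\kappa(P[K])(n)$ arbitrarily close to $v(n)$. Lemma 6 gives $v\in\mathcal C$. ∎

## 6. The exact flow is the symbol of a cycle

**Proposition 9.** $\exp X\in\mathcal S$. For $p=1$, even kernels suffice.

*Proof.* By Proposition 5 and Lemma 2(a), the set $\mathcal O=\kappa(\operatorname{int}\mathcal S)$ is nonempty and open. Since $(\operatorname{int}\mathcal S)\circ\mathcal S\subset\operatorname{int}\mathcal S$, we have
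$$\mathcal O+\kappa(\mathcal S)\subset\mathcal O\subset\kappa(\mathcal S). \tag{7}$$
Reflecting all kernels of a cycle changes the signs of its odd cumulants. By (7), $\mathcal O$ therefore contains a field $o$ whose odd components vanish.

By Proposition 8, $\lambda a-o\in\mathcal C$ for some large $\lambda>0$. Since $\kappa(\mathcal S)$ is closed under addition, $\mathcal C$ is the closure of $\{v/m:v\in\kappa(\mathcal S),\ m\in\mathbb N\}$. So we can choose such $v$ and $m$ with $o':=\lambda a-v/m\in\mathcal O$. Put $\tau=m\lambda$. By (7),
$$\tau a=mo'+v\in\mathcal O .$$

Hence some $P\in\operatorname{int}\mathcal S$ satisfies $\kappa(P)=\kappa(\exp\tau X)$. This means $\exp(\tau X)=P\circ Q$ with $Q\in\mathcal N$. By Proposition 7, there is $Q'\in\mathcal S$ so close to $Q$ that $P':=\exp(\tau X)\circ(Q')^{-1}$ still lies in $\mathcal S$. Then
$$\exp(\tau X)=P'\circ Q'\in\mathcal S.$$
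Finally, $T_{K_\rho,h}=T_{K,\rho^2h}$. Rescaling every kernel with $\rho=\tau^{-1/2}$ gives a cycle with symbol $\exp X$.

For $p=1$ we have $q=3$. Replace each kernel by its even part. This preserves $\theta_0$ and $\theta_2$, and hence the $\varepsilon^2$ term. With even kernels the displacement is an even function of $\varepsilon$. So there is no $\varepsilon^3$ term, just as for $\exp X$. ∎

## 7. Proof of the theorem

Take the cycle $T_h$ given by Proposition 9. Its kernels are nonnegative, so statement 1 holds.

### The rate of convergence

Let $E_r(t)$ be the set where the signed distance to $\partial E(t)$, negative inside, is at most $r$. For small $|r|$ and $\varepsilon$, §3 shows that $\partial T_hE_r(t)$ is a normal graph over $\partial E(t)$. Its height $w(x,t,r,\varepsilon)$ is smooth in all variables and equals $r+O(\varepsilon^2)$. So $w=r+\varepsilon^2\tilde w$ with $\tilde w$ smooth, and
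$$|w(x,t,r,\varepsilon)-w(x,t,0,\varepsilon)|\le(1+Ch)|r| .$$

Since $T_h$ has symbol $\exp X$, the height of $\partial E(t+h)$ over $\partial E(t)$ differs from $w(x,t,0,\varepsilon)$ by $O(\varepsilon^{q+1})=O(h^{p+1})$. All constants are uniform for $t+h\le t_*$. Therefore
$$E_{-r'}(t+h)\subset T_hE_r(t)\subset E_{r'}(t+h),\qquad r'=(1+Ch)|r|+Ch^{p+1}.$$

Define $r_0=0$ and $r_{m+1}=(1+Ch)r_m+Ch^{p+1}$. Then $r_m\le e^{Ct_*}h^p$ whenever $mh\le t_*$, so $r_m$ stays small. Monotonicity and induction give
$$E_{-r_m}(mh)\subset T_h^mE(0)\subset E_{r_m}(mh).$$
This is statement 3.

### Convergence to the viscosity solution

Write $\mathcal F(\xi,Z)=A(\xi/|\xi|):Z$ for $\xi\ne0$. This function is continuous and degenerate elliptic, and $|\mathcal F(\xi,Z)|\le C|Z|$. We use the standard fact [CGG, GGIS] that, under these conditions, a bounded uniformly continuous viscosity solution of $u_t=\mathcal F(Du,D^2u)$ is determined by its initial value. At $\xi=0$, solutions are defined through the semicontinuous envelopes $\mathcal F^*$ and $\mathcal F_*$.

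The operator $S_h$ is well defined, because each thresholding step commutes with decreasing intersections. It is monotone, and it commutes with translations and with adding constants. So it is nonexpansive in the supremum norm and preserves moduli of continuity.

The value $S_hu(x)$ depends only on $u$ in a ball $B(x,R\sqrt h)$, with $R$ fixed. Also $S_h$ fixes affine functions, because admissible kernels fix half-spaces. Comparing a smooth function $\phi$ with its tangent affine function gives
$$|S_h\phi(x)-\phi(x)|\le Ch\sup_{B(x,R\sqrt h)}|D^2\phi| . \tag{8}$$
Near a point where $D\phi\ne0$, the level sets of $\phi$ form a smooth family. Applying the $\varepsilon^2$ term of the symbol to them gives, locally uniformly,
$$S_h\phi=\phi+h\,\mathcal F(D\phi,D^2\phi)+o(h). \tag{9}$$

Put $u_h(\cdot,t)=S_h^{\lfloor t/h\rfloor}u_0$. For any mollification $\phi$ of $u_0$, (8) gives
$$\|S_h^{m+l}u_0-S_h^lu_0\|_\infty\le2\|u_0-\phi\|_\infty+Cmh\|D^2\phi\|_\infty .$$
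By the Arzelà–Ascoli theorem, every sequence $h\to0$ has a subsequence along which $u_h$ converges locally uniformly. The limit $u$ is bounded and uniformly continuous, with $u(\cdot,0)=u_0$. We show that it is a subsolution. The supersolution argument is symmetric.

Let $u-\phi$ have a local maximum at $(x_0,t_0)$ with $t_0>0$. Adding $|x-x_0|^4+|t-t_0|^2$ to $\phi$, we may assume that it is strict. Take local maximum points $(x_h,t_h)\to(x_0,t_0)$ of $u_h-\phi$ on $\mathbb R^d\times h\mathbb N$. Monotonicity and locality give
$$\phi(x_h,t_h)\le S_h[\phi(\cdot,t_h-h)](x_h).$$
By (9) and (8), at $(x_0,t_0)$ we obtain
$$\phi_t\le\mathcal F(D\phi,D^2\phi)\ \text{ if }D\phi\ne0,\qquad \phi_t\le0\ \text{ if }D\phi=0\text{ and }D^2\phi=0. \tag{10}$$

The general case follows by the argument of [BG]. Maximize
$$u(x,t)-\phi(y,t)-|x-y|^4/\eta$$
near $(x_0,x_0,t_0)$. As $\eta\to0$, the maximum points $(x_\eta,y_\eta,t_\eta)$ tend to $(x_0,x_0,t_0)$. There are two cases.

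- If $x_\eta\ne y_\eta$, then $D\phi(y_\eta,t_\eta)\ne0$. Apply (10) to the test function $\phi(x-x_\eta+y_\eta,t)$. This gives $\phi_t\le\mathcal F(D\phi,D^2\phi)$ at $(y_\eta,t_\eta)$.
- If $x_\eta=y_\eta$, then $D\phi=0$ and $D^2\phi\ge0$ at $(y_\eta,t_\eta)$. Apply (10) to the test function $\phi(y_\eta,t)+|x-y_\eta|^4/\eta$. This gives $\phi_t\le0\le\mathcal F^*(0,D^2\phi)$ there.

Letting $\eta\to0$ yields $\phi_t\le\mathcal F^*(D\phi,D^2\phi)$ at $(x_0,t_0)$. So $u$ is the viscosity solution, and by uniqueness the whole family converges. This is statement 2.

### The converse

The proof of statement 2 used only admissibility and the $\varepsilon^2$ term of the symbol. For an arbitrary admissible cycle, (3) and Lemma 3(b) show that this term is $A(n):D^2g(0)$ with
$$A(n)=\sum_{i=1}^N\frac{\int_{n^\perp}y\otimes y\,K_i(y)\,dy}{2\int_{n^\perp}K_i(y)\,dy}.$$
This field is a law, so statement 2 holds for it. The theorem is proved. ∎

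## References

[BBC] E. Bonnetier, E. Bretin, A. Chambolle, Consistency result for a non monotone scheme for anisotropic mean curvature flow, *Interfaces Free Bound.* 14 (2012), 1–35.

[BG] G. Barles, C. Georgelin, A simple proof of convergence for an approximation scheme for computing motions by mean curvature, *SIAM J. Numer. Anal.* 32 (1995), 484–500.

[BS] G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, *Asymptotic Anal.* 4 (1991), 271–283.

[CGG] Y.-G. Chen, Y. Giga, S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, *J. Differential Geom.* 33 (1991), 749–786.

[CN] A. Chambolle, M. Novaga, Convergence of an algorithm for the anisotropic and crystalline mean curvature flow, *SIAM J. Math. Anal.* 37 (2006), 1978–1987.

[EE] M. Elsey, S. Esedoḡlu, Threshold dynamics for anisotropic surface energies, *Math. Comp.* 87 (2018), 1721–1756.

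[EG] S. Esedoḡlu, J. Guo, A monotone, second order accurate scheme for curvature motion, arXiv:2112.04693.

[EJZ] S. Esedoḡlu, M. Jacobs, P. Zhang, Kernels with prescribed surface tension & mobility for threshold dynamics schemes, *J. Comput. Phys.* 337 (2017), 62–83.

[FL] J. Fuchs, T. Laux, Strong convergence of the thresholding scheme for the mean curvature flow of mean convex sets, arXiv:2201.00413.

[GGIS] Y. Giga, S. Goto, H. Ishii, M.-H. Sato, Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains, *Indiana Univ. Math. J.* 40 (1991), 443–470.

[HHL] J. Hilgert, K. H. Hofmann, J. D. Lawson, *Lie Groups, Convex Cones, and Semigroups*, Oxford University Press, 1989.

[I] K. Ishii, Optimal rate of convergence of the Bence–Merriman–Osher algorithm for motion by mean curvature, *SIAM J. Math. Anal.* 37 (2005), 841–866.

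[IPS] H. Ishii, G. E. Pires, P. E. Souganidis, Threshold dynamics type approximation schemes for propagating fronts, *J. Math. Soc. Japan* 51 (1999), 267–308.

[MBO] B. Merriman, J. K. Bence, S. Osher, Diffusion generated motion by mean curvature, in *Computational Crystal Growers Workshop*, AMS, 1992, 73–83.

[N] J. Nash, The imbedding problem for Riemannian manifolds, *Ann. of Math.* 63 (1956), 20–63.

[RM] S. J. Ruuth, B. Merriman, Convolution-generated motion and generalized Huygens' principles for interface motion, *SIAM J. Appl. Math.* 60 (2000), 868–890.

[ZEG] A. Zaitzeff, S. Esedoḡlu, K. Garikipati, Second order threshold dynamics schemes for two phase motion by mean curvature, *J. Comput. Phys.* 410 (2020).
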